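\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Nu{{\rm N}}
\def\Tau{{\rm T}}
\def\Eta{{\rm H}}
\def\Kappa{{\rm K}}

\begin{document}

\title{A Short Proof of the Relative Bieberbach Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ratcliffe and Tschantz proved that, up to isomorphism, only finitely many
pairs $(\Gamma,\Nu)$ consist of a crystallographic group $\Gamma$ of a given
dimension and a normal subgroup $\Nu$ with crystallographic quotient.
We deduce their theorem from the classical theorems of Bieberbach
by averaging one projection over the point group of $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

By an {\it $n$-space group}, or {\it crystallographic group of dimension $n$},
we mean a discrete, cocompact group of isometries of Euclidean space $E^n$.
A quotient group is called a space group when it is isomorphic to such a group.
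The trivial group is the space group of dimension $0$.
Pairs $(\Gamma_1,\Nu_1)$ and $(\Gamma_2,\Nu_2)$, each consisting of a group and
a subgroup, are {\it isomorphic} if some isomorphism $\Gamma_1\to\Gamma_2$
carries $\Nu_1$ onto $\Nu_2$.

Bieberbach \cite{B} showed that the space groups of a fixed dimension fall into
finitely many isomorphism classes.
The relative Bieberbach theorem of Ratcliffe and Tschantz
(Theorem 4 of \cite{R-T-Ext}) says the same of the pairs $(\Gamma,\Nu)$ in which
$\Gamma$ is an $n$-space group, $\Nu$ is normal in $\Gamma$, and $\Gamma/\Nu$ is
a space group.
These pairs classify the geometric fibrations of compact, connected, flat
$n$-orbifolds \cite{R-T}. For $n=3$, the fibrations were described by
Conway, Delgado Friedrichs, Huson, and Thurston \cite{C-T} and in \cite{R-T}.

The only earlier proof that we know is the one in \cite{R-T-Ext}.
It fixes the groups $\Nu$ and $\Gamma/\Nu$ and sorts the extensions by the outer
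action of $\Gamma/\Nu$ on $\Nu$.
The outer actions are controlled by the arithmeticity of $\mathrm{Out}(\Nu)$,
due to Baues and Grunewald \cite{B-G}, and by Borel's theorem on finite
subgroups of arithmetic groups.
The extensions with a given outer action are controlled by a criterion for
affine equivalence and by group cohomology with coefficients in a torus.
The proof below needs none of these tools. It quotes only Bieberbach's
theorems, stated as Theorem 1.

Two of our ingredients are borrowed.
The first is Maschke's averaging of a projection over a finite group.
Derdzinski and Piccione (\S 4 of \cite{D-P}) use it to find invariant rational
complements for point groups; see also Theorem 12 of \cite{R-T}.
The second is the action of $\Gamma$ on the span of the translation vectors of
$\Nu$. It is defined by orthogonal projection in the generalized Calabi
construction of Ratcliffe and Tschantz (\S 3 of \cite{R-T-Cal}).
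What we add is that an averaged integral projection, used in place of the
orthogonal one, gives an index bound independent of $\Nu$, and that this bound
implies the theorem.
An analogous result, which we do not use, is the theorem of Lenstra, Oort, and
Zarhin \cite{L-O-Z} that an abelian variety has finitely many abelian
subvarieties up to automorphism.

Here is the plan of the proof.
Let $q$ be the order of the point group of $\Gamma$.
In \S 2, we check that the lattice of $\Nu$ is a direct summand of the lattice
of $\Gamma$.
In \S 3, we average a projection onto this summand, and so embed $\Gamma$ with
index at most $q^{n+1}$ in a product of two space groups, in such a way that
$\Nu$ is the intersection of $\Gamma$ with the first factor.
In \S 4, we finish by observing that there are finitely many such products,
each with finitely many subgroups of index at most $q^{n+1}$.

\section{Translations in Normal Subgroups}

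As in \cite{R-T}, we denote the isometry $x\mapsto b+Bx$ of $E^n$ by $b+B$.
Then
$$(b+B)(c+C) = (b+Bc)+BC \quad\hbox{and}\quad (b+B)(a+I)(b+B)^{-1} = Ba+I.$$
Given an $n$-space group $\Gamma$, let $\Tau$ be its subgroup of translations,
and put
$$L = \{a\in E^n: a+I\in\Gamma\} \quad\hbox{and}\quad
\Pi = \{B\in \mathrm{O}(n): b+B\in\Gamma\ \hbox{for some}\ b\}.$$
The group $\Pi\cong\Gamma/\Tau$ is the {\it point group} of $\Gamma$.
A {\it lattice} in a real vector space is the additive group generated by a basis.

\begin{theorem} {\rm (Bieberbach \cite{B})}
\begin{enumerate}
\item For every $n$-space group, $L$ is a lattice in $E^n$ and $\Pi$ is finite.
In particular, every space group is finitely generated.
\item For every $n$, the number of isomorphism classes of $n$-space groups
is finite.
\end{enumerate}
\end{theorem}

For a normal subgroup $\Nu$ of $\Gamma$, put
$$L_{\Nu} = \{a\in E^n: a+I\in\Nu\}.$$
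The conjugation formula above shows that $L$ and $L_{\Nu}$ are invariant
under $\Pi$.
The next two lemmas are standard (compare \S\S 2 and 3 of \cite{R-T}),
and we include their proofs for completeness.

\begin{lemma}
If a normal subgroup $\Kappa$ of a space group $\Gamma$ contains no nontrivial
translation, then $\Kappa$ is trivial.
In particular, every finite normal subgroup of a space group is trivial.
\end{lemma}
\begin{proof}
Let $b+B\in\Kappa$. For each $a\in L$, the commutator of $b+B$ and $a+I$ lies in
$\Kappa$ and is the translation $(Ba-a)+I$, and so $Ba=a$.
As $L$ spans $E^n$, we get $B=I$.
Thus $b+B$ is a translation in $\Kappa$, and so it is the identity.
\end{proof}

\begin{lemma}
Let $\Gamma$ be an $n$-space group, let $\Nu$ be a normal subgroup for which
$\Gamma/\Nu$ is a space group, and let $m$ be the rank of $L_{\Nu}$.
Then $L$ has a basis $a_1,\ldots,a_n$ such that $a_1,\ldots,a_m$ is a basis of
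$L_{\Nu}$, and $\Gamma/\Nu$ has dimension $n-m$.
\end{lemma}
\begin{proof}
The group $\Tau\Nu/\Nu\cong L/L_{\Nu}$ is a finitely generated, abelian, normal
subgroup of $\Gamma/\Nu$.
Its torsion subgroup is therefore finite and normal in $\Gamma/\Nu$, and so is
trivial by Lemma 1.
Hence $L/L_{\Nu}$ is free abelian of rank $n-m$, and a basis of $L_{\Nu}$
extends to a basis of $L$.
Both $\Tau\Nu/\Nu$ and the translation subgroup of $\Gamma/\Nu$ are free abelian
of finite index in $\Gamma/\Nu$, and so their ranks agree.
Thus $\Gamma/\Nu$ has dimension $n-m$.
\end{proof}

\section{Embedding in a Product of Space Groups}

In this section, $\Gamma$, $\Nu$, and $m$ are as in Lemma 2.
Let $q$ be the order of $\Pi$, and let $V$ be the vector subspace of $E^n$
spanned by $L_{\Nu}$.
Then $V$ is $\Pi$-invariant. By Lemma 2, the space $V$ has dimension $m$, and
$L_{\Nu}$ is a lattice in $V$.

\begin{lemma}
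There is a linear map $P:E^n\to V$ such that
\begin{enumerate}
\item $Pv=v$ for all $v\in V$,
\item $PB=BP$ for all $B\in\Pi$, and
\item $L_{\Nu}\subseteq PL\subseteq \frac{1}{q}L_{\Nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $a_1,\ldots,a_n$ as in Lemma 2, and define a linear map $Q:E^n\to V$ by
$Qa_i=a_i$ for $i\leq m$ and $Qa_i=0$ for $i>m$. Set
$$P=\frac{1}{q}\sum_{A\in\Pi}AQA^{-1}.$$
As $V$, $L$, and $L_{\Nu}$ are $\Pi$-invariant, each term $AQA^{-1}$ maps $E^n$
into $V$, fixes $V$ pointwise, and maps $L$ into $L_{\Nu}$.
This gives (1) and (3).
Conjugation by an element $B$ of $\Pi$ permutes the terms, which gives (2).
\end{proof}

\begin{theorem}
There exist an $m$-space group $\Lambda$ and a subgroup $\Eta$ of index at most
$q^{m+1}$ in $\Lambda\times(\Gamma/\Nu)$ such that $(\Gamma,\Nu)$ is isomorphic
to $(\Eta,\,\Eta\cap(\Lambda\times 1))$.
\end{theorem}
\begin{proof}
With $P$ as in Lemma 3, define $\rho:\Gamma\to\mathrm{Isom}(V)$ by
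$$\rho(b+B)=Pb+B|_V.$$
This is a homomorphism, since $P(b+Bc)=Pb+BPc$ by Lemma 3(2).
Let $\Lambda=\rho(\Gamma)$ and $\Sigma=\rho(\Nu\cap\Tau)$.
The group $\rho(\Tau)$ consists of the translations of $V$ by the vectors in
$PL$. By Lemma 3(1), the group $\Sigma$ consists of the translations of $V$ by
the vectors in $L_{\Nu}$. Hence Lemma 3(3) gives
$$[\Lambda:\Sigma] \ =\ [\Lambda:\rho(\Tau)]\,[PL:L_{\Nu}] \ \leq\ q\cdot q^m.$$
As $L_{\Nu}$ is a lattice in $V$, the group $\Sigma$ is discrete and cocompact,
and so the same is true of its finite extension $\Lambda$.
Thus $\Lambda$ is an $m$-space group.

Now define a homomorphism $\phi:\Gamma\to\Lambda\times(\Gamma/\Nu)$ by
$$\phi(\gamma)=(\rho(\gamma),\Nu\gamma),$$
and let $\Eta$ be its image.
The kernel of $\phi$ is $\Nu\cap\ker\rho$.
If a translation $a+I$ lies in this kernel, then $a\in V$, and so $a=Pa=0$.
Hence $\phi$ is injective by Lemma 1.
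The second coordinate of $\phi(\gamma)$ is trivial exactly when $\gamma\in\Nu$,
and so
$$\Eta\cap(\Lambda\times 1)=\phi(\Nu)=\rho(\Nu)\times 1.$$
Thus $\phi$ gives the required isomorphism of pairs.
Finally, $\Eta$ projects onto $\Gamma/\Nu$, and so every coset of $\Eta$ meets
$\Lambda\times 1$. Therefore
$$[\Lambda\times(\Gamma/\Nu):\Eta]\ =\ [\Lambda:\rho(\Nu)]
\ \leq\ [\Lambda:\Sigma]\ \leq\ q^{m+1},$$
which completes the proof.
\end{proof}

\noindent{\bf Remark 1.}
Orthogonal projection onto $V$ satisfies (1) and (2) of Lemma 3, but it gives no
bound on the index, as the examples of flat tori in \cite{R-T-Cal} show.
For instance, let $\Gamma$ be the group of integer translations of $E^2$, and
let $\Nu$ be generated by $(1,k)+I$ for an integer $k$.
Orthogonal projection leads to the index $1+k^2$.
The basis $(1,k),(0,1)$ of $L$ gives instead $P(x,y)=(x,kx)$, which leads to the
index $1$ for every $k$.

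\section{The Finiteness Theorem}

\begin{theorem} {\rm (Ratcliffe and Tschantz \cite{R-T-Ext})}
Let $n$ be a nonnegative integer.
The pairs $(\Gamma,\Nu)$ in which $\Gamma$ is an $n$-space group, $\Nu$ is a
normal subgroup of $\Gamma$, and $\Gamma/\Nu$ is a space group fall into
finitely many isomorphism classes.
\end{theorem}
\begin{proof}
By Theorem 1(2), there is a finite set $\mathcal{S}$ of space groups that
represents every isomorphism class in each dimension at most $n$.
Let $r$ be the largest order of the point group of a member of $\mathcal{S}$,
and let $k=r^{n+1}$.

Let $(\Gamma,\Nu)$ be a pair as in the statement.
After passing to an isomorphic pair, we may assume that $\Gamma\in\mathcal{S}$.
By Lemma 2 and Theorem 2, we have
$$(\Gamma,\Nu)\cong(\Eta,\,\Eta\cap(\Lambda\times 1))$$
for some $\Lambda,\Delta\in\mathcal{S}$ and some subgroup $\Eta$ of index at
most $k$ in $\Lambda\times\Delta$.
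There are finitely many choices for $\Lambda$ and $\Delta$.
For each choice, the group $\Lambda\times\Delta$ is finitely generated, and so
it has finitely many actions on the set $\{1,\ldots,k\}$.
Every subgroup of index at most $k$ is the stabilizer of $1$ under one of these
actions. Hence there are finitely many choices for $\Eta$.
\end{proof}

We close with the geometric form of the theorem, also due to Ratcliffe and
Tschantz \cite{R-T-Ext}.
Consider the geometric fibrations, in the sense of \cite{R-T}, of compact,
connected, flat $n$-orbifolds with connected generic fiber.
Theorems 7, 8, and 10 of \cite{R-T} put their affine equivalence classes in
bijection with the isomorphism classes of the pairs in Theorem 3.
Thus Theorem 3 may be restated as follows.

\begin{theorem}
Up to affine equivalence, the compact, connected, flat orbifolds of a given
dimension admit finitely many geometric fibrations with connected generic fiber.
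\end{theorem}

\end{document}
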